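\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\spn}[1]{\operatorname{span}\{#1\}}
\DeclareMathOperator{\diag}{diag}

\title{On the backward stability of the rational Arnoldi method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rational Arnoldi method is shown not to be backward stable, no matter how its continuation
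vectors are chosen from the computed data. For every such rule there is a matrix with condition
number below $50$ on which the method either breaks down prematurely or can turn one error of size
$2^{-m}$ into a backward error of order one in $m$ steps. Ruhe's rule and a standard implementation
of the extended Krylov method are exponentially unstable even on symmetric positive definite
matrices. A new procedure is then developed and proved backward stable for general pencils and
arbitrary sequences of poles, provided that the shifted matrices are numerically nonsingular. It
needs two solves per pole for condition numbers up to roughly the reciprocal square root of the unit
roundoff, and more beyond that. Its backward error bound contains no condition number.
\end{abstract}

\noindent\textbf{Key words.} rational Krylov, Arnoldi method, Hessenberg pair, backward stability

\smallskip
\noindent\textbf{AMS subject classifications.} 65F15, 65F25, 65F60, 65G50

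\section{Introduction}

Ruhe's rational Arnoldi method \cite{Ruh84,Ruh98} is the usual way to compute an orthonormal basis
of a rational Krylov space, and it underlies many algorithms for eigenvalues, matrix functions, and
matrix equations. Step $j$ picks a \emph{continuation vector} from the space built so far, solves one
linear system with $A-\xi_jI$, and orthogonalizes the result. The numbers $\xi_j$ are the
\emph{poles}. When they alternate between $0$ and $\infty$ we get the extended Krylov method
\cite{DruKni98,Sim07}.

The ordinary Arnoldi method, implemented with reflectors, is backward stable \cite{Wal88,DGRS95}:
what it computes is exact for a matrix close to $A$. For the rational method only conditional results
are known. The computed quantities satisfy $AVK=VH+F$ with $F$ small, so they are exact for
$A-FK^{\dagger}V^{*}$ \cite{LehMee98,KurFre20}, but no a priori bound on the pseudoinverse $K^{\dagger}$ is
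available. For a single repeated pole, Schr\"oder and Taslaman \cite{SchTas16} proved backward stability on
the condition that the Hessenberg matrix is well conditioned. For varying poles, the work of Berljafa
and G\"uttel \cite{BerGut17} and of Lund and Schweitzer \cite{LunSch26} is aimed at the stability of the
orthogonalization. To our knowledge it has remained open whether the method is backward stable and,
if not, whether it can be made so. The recent survey \cite[\S 6]{Survey26} describes the stability
analysis in this area as largely open.

In this paper we answer both questions. We show that the backward error can grow exponentially
with the number of steps, even if the orthogonalization is exact and the poles are far from the
spectrum. No rule for choosing continuation vectors from the computed data avoids this without
breaking down (Theorem~\ref{thm:all}), and two standard rules fail already on positive definite
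matrices (Theorem~\ref{thm:spd}).

We then show that a second solve with the same shifted matrix removes the instability, and that
further solves extend the cure to ill-conditioned shifted matrices. The new procedure computes the
exact rational Krylov spaces of a nearby pencil, with the prescribed poles. The backward errors in
the two matrices are small separately (Theorem~\ref{thm:stable}), and for a real symmetric matrix the
perturbation can be taken symmetric (Corollary~\ref{cor:standard}).

The negative results are worst-case statements about a backward stable linear solver, not
predictions about a particular code. We treat only a single starting vector, and we report no
numerical experiments. The norm is the 2-norm unless a subscript $F$ indicates the Frobenius norm.

\section{Rational Krylov spaces and Hessenberg pairs}\label{sec:spaces}

Let $A,B\in\C^{n\times n}$, and let $b\neq0$ be a starting vector. We write each pole as
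$\xi_j=\mu_j/\nu_j$, where $(\mu_j,\nu_j)=(\xi_j,1)$ if $|\xi_j|\le1$ and $(\mu_j,\nu_j)=(1,1/\xi_j)$
otherwise. This includes $\xi_j=\infty$. The \emph{shifted matrices}
\[
M_j=\nu_jA-\mu_jB
\]
are always assumed to be nonsingular. The left and right \emph{rational Krylov spaces} are defined by
\[
\cQ_1=\spn{b},\qquad \cZ_j=M_j^{-1}\cQ_j,\qquad \cQ_{j+1}=A\cZ_j+B\cZ_j .
\]
When $B=I$, induction gives the familiar description
\begin{equation}\label{eq:familiar}
\cQ_{j+1}=\{\,p(A)M_1^{-1}\cdots M_j^{-1}b:\ p\text{ a polynomial of degree at most }j\,\}.
\end{equation}

These spaces can be read off from a decomposition
\begin{equation}\label{eq:decomp}
AZ=QH,\qquad BZ=QK,\qquad (h_{j+1,j},\,k_{j+1,j})=\beta_j(\mu_j,\nu_j),
\end{equation}
in which $Z\in\C^{n\times m}$ and $Q\in\C^{n\times(m+1)}$ have orthonormal columns, and $H$ and $K$ are
$(m+1)\times m$ upper Hessenberg matrices. The following fact is known \cite{BerGut15,CaMeVa19}. We
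include the short proof.

\begin{proposition}\label{prop:spaces}
Suppose that \eqref{eq:decomp} holds, that $q_1$ is a multiple of $b$, and that
$\beta_1,\ldots,\beta_j$ are nonzero. Then $z_1,\ldots,z_j$ span $\cZ_j$, and $q_1,\ldots,q_{j+1}$ span
$\cQ_{j+1}$.
\end{proposition}

\begin{proof}
By induction we may assume that $q_1,\ldots,q_j$ span $\cQ_j$. The first $j$ columns of
$\nu_jH-\mu_jK$ vanish below row $j$, so $M_j$ maps $\spn{z_1,\ldots,z_j}$ into $\cQ_j$. Both spaces have
dimension $j$, so the former is $\cZ_j$. It follows that $\cQ_{j+1}\subseteq\spn{q_1,\ldots,q_{j+1}}$.
Equality holds because $\cQ_{j+1}$ contains $M_j\cZ_j=\cQ_j$ as well as $Az_j$ and $Bz_j$, one of which
has a nonzero component along $q_{j+1}$.
\end{proof}

If $\beta_j$ is the first to vanish, the same argument shows that $\cZ_j$ and $\cQ_j$ form a pair of
deflating subspaces.

\subsection*{The rational Arnoldi method}

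Let $B=I$ and $\cV_1=\spn{b}$. Step $j$ of the classical method chooses $u_j\in\cV_j$ and computes
\[
w_j=(A-\xi_jI)^{-1}u_j\quad(\xi_j\neq\infty),\qquad w_j=Au_j\quad(\xi_j=\infty).
\]
It \emph{breaks down} if $w_j\in\cV_j$. Otherwise it sets $\cV_{j+1}=\cV_j+\spn{w_j}$ and extends the
orthonormal basis $V_j=[v_1,\ldots,v_j]$. Put $y_j=w_j$ for a finite pole and $y_j=u_j$ for an infinite
one. Both $y_j$ and $Ay_j$ are known combinations of $u_j$ and $w_j$. Their coordinates form the $j$th
columns of $K$ and $H$ in the relation $AVK=VH$.

By a \emph{continuation rule} we mean any function that determines $u_j$ from the poles and the
vectors $b,u_1,w_1,\ldots,u_{j-1},w_{j-1}$. In particular it may use all of $V_j$, $H$, and $K$. Three
rules are in common use. The \emph{last-vector rule} takes $u_j=v_j$. \emph{Ruhe's rule} \cite{Ruh98}
takes $u_j=V_jt$, where $t$ is a unit vector orthogonal to the $j-1$ columns of $\nu_jH-\mu_jK$. For the
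poles $0,\infty,0,\ldots$ there is also the \emph{split rule}, $u_1=v_1$ and $u_j=v_{j-1}$ for $j\ge2$.
It is the rule of \cite{Sim07}, and the name comes from \cite{LunSch26}.

\subsection*{The backward error of a subspace}

For a subspace $\cV$, let $\eta(A,\cV)$ be the infimum of $\norm{\Delta}$ over all $\Delta$ such that
$\cV$ is a rational Krylov space \eqref{eq:familiar} of $A+\Delta$. Here \emph{any} starting vector and
\emph{any} poles are allowed, so a lower bound on $\eta$ also applies to every stricter notion of
backward error.

\begin{proposition}\label{prop:sigma}
If the columns of $V$ are an orthonormal basis of $\cV$, then $\eta(A,\cV)$ is at least the second largest
singular value of $(I-VV^{*})AV$.
\end{proposition}

\begin{proof}
Suppose that $\cV$ has the form \eqref{eq:familiar} for $A+\Delta$. The polynomials of degree less than $j$
give a subspace of codimension at most one in $\cV$ that $A+\Delta$ maps into $\cV$. Thus
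$(I-VV^{*})(A+\Delta)V$ has rank at most one. It is within $\norm{\Delta}$ of $(I-VV^{*})AV$.
\end{proof}

\section{Instability theory}\label{sec:instability}

In this section and the next, $m\ge3$ is odd, $n=m+3$, $b=e_1$, and the $m$ poles are
$0,\infty,0,\ldots,0$. A \emph{run with one error of size $\tau$} is a run of $m$ steps, without breakdown,
in which the first solve returns a vector $w_1$ with
\[
\norm{Aw_1-u_1}\le\tau\norm{w_1},
\]
and every other operation is exact. Equivalently, the first solve is exact for a matrix within
$\tau$ of $A$. A proof of backward stability that assumed only a backward stable solver would have to
cover such runs, with $\tau$ of the order of the unit roundoff times $\norm{A}$.

\begin{theorem}\label{thm:all}
For every continuation rule there is a matrix $A$, with $\norm{A}<6$ and
$\norm{A}\,\norm{A^{-1}}<50$, for which one of the following holds.
\begin{itemize}
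\item[(a)] In exact arithmetic the method breaks down at some step $j\le m$, although $\dim\cQ_{j+1}=j+1$.
\item[(b)] There is a run with one error of size $2^{-m}$ for which $\eta(A,\cV_{m+1})=1/20$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:spd}
Let $\lambda=(1+\sqrt{21})/5>1.11$ for Ruhe's rule, and $\lambda=(1+\sqrt{17})/4>1.28$ for the split rule.
For each of these rules there are a real symmetric matrix $A$ with spectrum in $[1/20,\,18]$ and a run
with one error of size $\lambda^{-m}$ for which $\eta(A,\cV_{m+1})=1/20$.
\end{theorem}

Both theorems rest on a lemma that reduces the matter to a computation in exact arithmetic. Let
$H_0$ and $K_0$ be nonsingular upper Hessenberg matrices of order $m+2$ whose subdiagonal entries satisfy
\begin{equation}\label{eq:pattern}
h_{j+1,j}=0\neq k_{j+1,j}\quad(j\text{ odd}),\qquad k_{j+1,j}=0\neq h_{j+1,j}\quad(j\text{ even}).
\end{equation}
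Put $A_0=H_0K_0^{-1}$, and apply the method, without errors, to $A_0\oplus1$. We identify vectors with
their extensions by zeros and write $\cE_j=\spn{e_1,\ldots,e_j}$. Let $L_j$ be the leading $j\times j$
block of $H_0$ if $j$ is odd, and of $K_0$ if $j$ is even. By \eqref{eq:pattern} it is a diagonal block of
a nonsingular block triangular matrix, so it is nonsingular.

Suppose that $\cV_j=\cE_j$, and set
\[
p_j=L_j^{-1}u_j .
\]
For odd $j$ we have $u_j=H_0p_j$ and $w_j=K_0p_j$, and for even $j$ we have $u_j=K_0p_j$ and $w_j=H_0p_j$.
In both cases $y_j=K_0p_j$. Two things follow. First, step $j$ involves only the first $j$ columns of
$H_0$ and $K_0$. Second, it breaks down exactly when the $j$th entry of $p_j$ is zero, and otherwise
$\cV_{j+1}=\cE_{j+1}$.

If there is no breakdown, the conditions
\begin{equation}\label{eq:phi}
\phi_1=1,\qquad \phi\,p_j=0\quad(j=2,\ldots,m)
\end{equation}
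determine the entries of a row vector $\phi=[\phi_1,\ldots,\phi_m]$ one after another. This vector
measures how an error in the first step is amplified.

\begin{lemma}\label{lem:amplify}
Suppose that there is no breakdown, that $\phi_m\neq0$, and that
$0<\delta\le|h_{m+2,m+1}|/\norm{K_0e_{m+1}}$. Then there is a unit vector $f$ such that, for
\begin{equation}\label{eq:A}
A=\begin{bmatrix}A_0&\delta f\\ \delta f^{*}&1\end{bmatrix},
\end{equation}
the same vectors $u_j$ and $w_j$ form a run with one error of size
\[
\tau=\frac{\delta\,\norm{K_0e_m}}{|\phi_m|\,\norm{K_0e_1}},
\]
and $\eta(A,\cV_{m+1})=\delta$. If $K_0$ and $\phi$ are real, so is $f$.
\end{lemma}

\begin{proof}
Let $g$ be the unique vector in $K_0\cE_m$ with $g^{*}K_0e_i=\phi_i$ for $i=1,\ldots,m$, and put
$f=g/\norm{g}$. Then $\norm{g}\ge|\phi_m|/\norm{K_0e_m}$ and
\[
Ay_j=A_0y_j+\delta\,\frac{\phi\,p_j}{\norm{g}}\,e_n .
\]
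The last term vanishes for $j\ge2$, so these steps are exact for $A$. For $j=1$ we have $p_1=\alpha e_1$
and $\norm{w_1}=|\alpha|\,\norm{K_0e_1}$, so
$\norm{Aw_1-u_1}=\delta|\alpha|/\norm{g}\le\tau\norm{w_1}$. The rule sees the same vectors as before, so it
makes the same choices.

Since $\cV_{m+1}=\cE_{m+1}$, the matrix in Proposition~\ref{prop:sigma} has two nonzero rows. They are
the last two rows of $A$, restricted to the first $m+1$ columns. One is $\delta f^{*}$, because
$f\in K_0\cE_m\subseteq\cE_{m+1}$. Call the other $\rho^{*}$. The two rows are orthogonal, because
$A_0f\in H_0\cE_m\subseteq\cE_{m+1}$. As $m+1$ is even, $K_0e_{m+1}$ lies in $\cE_{m+1}$, and
$\rho^{*}K_0e_{m+1}=h_{m+2,m+1}$. Thus $\norm{\rho}\ge\delta$, and the second singular value is $\delta$.
This gives $\eta\ge\delta$. The reverse inequality holds because $A_0\oplus1$ is at distance $\delta$ from $A$.
\end{proof}

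\section{Using Lemma~\ref{lem:amplify}}

\subsection*{Proof of Theorem~\ref{thm:all}}

The idea is that the rule has to commit to $u_j$ before it has seen the $j$th column of the pair
$(H_0,K_0)$. Let
\[
C_j=\begin{bmatrix}0&1\\1&c_j\end{bmatrix},\qquad c_j\in\{2,-2\},
\]
and define
\[
K_0=C_2\oplus C_4\oplus\cdots\oplus C_{m+1}\oplus1,\qquad
H_0=1\oplus C_3\oplus C_5\oplus\cdots\oplus C_{m+2}.
\]
The block $C_j$ occupies rows and columns $j-1$ and $j$, and \eqref{eq:pattern} holds. Its singular values
are $\sqrt2\pm1$. Therefore those of $A_0\oplus1$ lie between $3-2\sqrt2$ and $3+2\sqrt2$, whatever the
signs. Every matrix within $1/20$ of $A_0\oplus1$ satisfies the two bounds in the theorem.

We choose the signs one at a time. Suppose that $2\le j\le m$, that $c_2,\ldots,c_{j-1}$ have been
chosen, and that there has been no breakdown. The first $j-1$ columns of $H_0$ and $K_0$ are now
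fixed, and hence so are $\phi_1,\ldots,\phi_{j-1}$ and $u_j$. Let $\alpha$ and $\alpha'$ be entries $j-1$ and $j$
of $u_j$. The last diagonal block of $L_j$ is $C_j$, so the last two entries of $p_j$ are
\[
C_j^{-1}\begin{bmatrix}\alpha\\ \alpha'\end{bmatrix}=\begin{bmatrix}\alpha'-c_j\alpha\\ \alpha\end{bmatrix},
\]
and its other entries do not depend on $c_j$.

If $\alpha=0$ at some step, or if $u_1=0$, the method breaks down. We then set the remaining $c_i$ equal
to $2$ and take $A=A_0\oplus1$. The choices $u_i=L_ie_i$ would never break down, so $\cQ_{j+1}=\cE_{j+1}$,
and (a) holds.

If $\alpha\neq0$, equation \eqref{eq:phi} gives
\[
\phi_j=c_j\phi_{j-1}+\omega_j,
\]
where $\omega_j$ does not depend on $c_j$. The two possible values of $\phi_j$ differ by $4\phi_{j-1}$, so one
choice of sign gives $|\phi_j|\ge2|\phi_{j-1}|$. We make that choice.

If all $m$ steps are completed, we have $|\phi_m|\ge2^{m-1}$, and we set $c_{m+1}=c_{m+2}=2$. Now
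$\norm{K_0e_1}=\norm{K_0e_m}=1$, $\norm{K_0e_{m+1}}=\sqrt5$, and $h_{m+2,m+1}=1$. Lemma~\ref{lem:amplify} with
$\delta=1/20$ gives (b). \qed

\subsection*{Proof of Theorem~\ref{thm:spd}}

Let $c>0$. Let $N$ be the matrix of order $m+2$ that has the entry $c$ in positions $(i,i-1)$ and
$(i,i+1)$ for all even $i$, and zeros elsewhere. Then $N^2=0$ and $\norm{N}\le2c$. The matrices
\[
K_0=I+N,\qquad H_0=K_0^{-T}=I-N^{T}
\]
satisfy \eqref{eq:pattern}, and $A_0=H_0H_0^{T}$ is positive definite. If we list the odd indices first,
$I\pm N$ becomes a $2\times2$ block triangular matrix with identity blocks on the diagonal. Its norm is
therefore at most $\gamma=c+\sqrt{1+c^2}$, and the spectrum of $A_0$ lies in $[\gamma^{-2},\gamma^{2}]$.

Let $N_j$ be the leading $j\times j$ block of $N$. Then $L_j^{-1}=I+N_j^{T}$ for odd $j$, and
$L_j^{-1}=I-N_j$ for even $j$. With $s=(-1)^{j+1}$ and $e_0=0$, we have for $j\ge2$
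\[
L_j^{-1}e_j=e_j,\qquad L_j^{-1}e_{j-1}=e_{j-1}+sc\,(e_{j-2}+e_j),\qquad L_j^{-T}e_j=e_j+sc\,e_{j-1}.
\]
The split rule takes $u_j$ proportional to $e_{j-1}$. Ruhe's rule takes $u_j$ orthogonal to the first
$j-1$ columns of $L_j$, that is, proportional to $L_j^{-T}e_j$. In both cases $p_j$ is a nonzero multiple of
\[
a_0e_j+s\,a_1e_{j-1}+a_2e_{j-2},
\]
where $(a_0,a_1,a_2)=(c,1,c)$ for the split rule and $(1+c^2,c,c^2)$ for Ruhe's. There is no breakdown,
and \eqref{eq:phi} reads
\[
a_0\phi_j+s\,a_1\phi_{j-1}+a_2\phi_{j-2}=0,\qquad \phi_0=0,\quad\phi_1=1 .
\]
By induction the signs of $\phi_1,\phi_2,\ldots$ are $+,+,-,-,+,+,\ldots$, and
\begin{equation}\label{eq:growth}
a_0|\phi_j|=a_1|\phi_{j-1}|+a_2|\phi_{j-2}| .
\end{equation}

Now take $c=2$. The positive root of $a_0\lambda^2=a_1\lambda+a_2$ is the number $\lambda$ in the theorem. Since
$\phi_2=a_1/a_0\ge2/5$, equation \eqref{eq:growth} gives $|\phi_j|\ge\frac25\lambda^{j-2}$. We have
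$\norm{K_0e_1}=\sqrt5$, $\norm{K_0e_m}=3$, $\norm{K_0e_{m+1}}=1$, and $|h_{m+2,m+1}|=2$. Lemma~\ref{lem:amplify}
with $\delta=1/20$ therefore yields a run with one error of size at most
\[
\frac1{20}\cdot\frac3{\sqrt5}\cdot\frac52\,\lambda^{2-m}<\lambda^{-m}.
\]

The matrix \eqref{eq:A} is real and symmetric, and its norm is at most $\gamma^2+\delta=9+4\sqrt5+1/20<18$.
For a real vector $x$ and a real scalar $\zeta$ we have $2\delta|\zeta f^{T}x|\le2\delta^2\norm{x}^2+\zeta^2/2$.
Hence the smallest eigenvalue of $A$ is at least $\min\{\gamma^{-2}-2\delta^2,\,1/2\}>1/20$. \qed

\begin{remark}
The solution of \eqref{eq:growth} grows exponentially when $a_1+a_2>a_0$. For the split rule this holds
for every $c>0$, and for Ruhe's rule it holds when $c>1$. Taking $\delta$ small, we see that the split
rule is exponentially unstable on positive definite matrices with condition number arbitrarily
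close to $1$. For Ruhe's rule any bound above $(1+\sqrt2)^4\approx34$ will do.
\end{remark}

\begin{remark}
The poles $0$ and $\infty$ are only a convenience. Given distinct finite numbers $\xi$ and $\xi'$, put
$A'=(\xi'A+12\xi I)(A+12I)^{-1}$. Then $(A'-\xi I)^{-1}$ is a combination of $I$ and $A^{-1}$, and
$(A'-\xi'I)^{-1}$ is a combination of $I$ and $A$. The map from $A$ to $A'$ preserves rational Krylov spaces
and is bi-Lipschitz near our examples. Thus Theorem~\ref{thm:all} carries over, with other constants,
to the poles $\xi,\xi',\xi,\ldots$\,.
\end{remark}

\section{Connections to earlier work}

\subsection*{Bounds that involve $K^{\dagger}$}

The perturbation $FK^{\dagger}V^{*}$ of \cite{LehMee98,KurFre20} is only one of many that explain the computed
basis, so a large $K^{\dagger}$ does not by itself imply instability. Lemma~\ref{lem:amplify} shows that the
amplification is real. In our examples no smaller perturbation explains the computed space, even if
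the poles and the starting vector are allowed to change.

\subsection*{Other sources of trouble}

Lund and Schweitzer \cite{LunSch26} compare the split and last-vector rules in the extended Krylov
method. They prove that the latter is better at preserving orthogonality when $A$ is positive
definite. Our examples have exact orthogonalization, but they point the same way: for the pair in the
proof of Theorem~\ref{thm:spd}, the last-vector rule gives $\phi_j=0$ for $j\ge2$. Horning and Nakatsukasa
\cite{HorNak22} study the damage done by a pole very close to an eigenvalue. That mechanism is absent
here, since our shifted matrices are well conditioned.

\subsection*{Near-optimal continuation}

Berljafa and G\"uttel \cite{BerGut17} use an approximate preliminary solve to find a continuation for which
$w_j$ is nearly orthogonal to $\cV_j$. Because this requires further access to $A$, it is not a
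continuation rule in our sense, and Theorem~\ref{thm:all} says nothing about it. It is the closest
predecessor of the procedure below, which also spends extra solves to obtain an orthogonal vector.
Our target is different. We make the vectors $y_j$ orthonormal while keeping the residual of each one
small, since these are the vectors on which the perturbation has to act.

\section{The new procedure}\label{sec:new}

We return to a general pencil and build the decomposition \eqref{eq:decomp} one column at a time. It is the
leading part of a Hessenberg pair in the sense of Camps, Meerbergen, and Vandebril \cite{CaMeVa19}. As in
Walker's implementation of the Arnoldi method \cite{Wal88}, we keep $n\times n$ unitary matrices $\bQ$ and
$\bZ$ as products of reflectors. Initially $\bZ=I$, and $\bQ$ is a reflector whose first column is
proportional to $b$. We assume that $m<n$.

\subsection*{One step in exact arithmetic}

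At the start of step $j$, the first $j$ columns $Q$ of $\bQ$ and the first $j-1$ columns $Z$ of $\bZ$
satisfy $AZ=QH$ and $BZ=QK$, where $H$ and $K$ are $j\times(j-1)$. Dropping the subscript from $M_j$, $\mu_j$, and
$\nu_j$, we write
\begin{equation}\label{eq:blocks}
\bQ^{*}M\bZ=\begin{bmatrix}S&X\\E&G\end{bmatrix},
\end{equation}
where $S$ is $j\times(j-1)$ and $G$ is $(n-j)\times(n-j+1)$. Then $S=\nu H-\mu K$ and $E=0$.

The next column $z_j$ must be orthogonal to $Z$, and $Mz_j$ must lie in the range of $Q$. So we need a
null vector of $G$. Let $t$ be a unit vector with $t^{*}S=0$, and solve
\[
\bQ^{*}M\bZ\begin{bmatrix}y'\\x\end{bmatrix}=\begin{bmatrix}t\\0\end{bmatrix}.
\]
Then
\begin{equation}\label{eq:deflated}
t^{*}Xx=1,\qquad Gx=0,
\end{equation}
so $x$ is the vector we want. This is just Ruhe's rule.

\subsection*{One step in floating-point arithmetic}

In practice $E$ holds the errors of the earlier steps, and even an exact solve gives $Gx=-Ey'$. If $y'$ is
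larger than $x$, the old errors are magnified and passed on to the new column. We prevent this by
applying iterative refinement to the square system \eqref{eq:deflated}, in which $E$ does not appear.
Step $j$ is as follows.

\begin{enumerate}
\item Compute a unit vector $t$ with $t^{*}(\nu H-\mu K)=0$ by a QR decomposition. Let
$\Pi=\diag(tt^{*},I_{n-j})$.
\item Set $x=0$ and repeat the following $\ell_j$ times. Compute
\[
r=\begin{bmatrix}t\\0\end{bmatrix}-\Pi\,\bQ^{*}M\bZ\begin{bmatrix}0\\x\end{bmatrix},
\]
solve $\bQ^{*}M\bZ y=r$, and add the last $n-j+1$ entries of $y$ to $x$.
\item Compute a reflector $P$ with $x=\alpha Pe_1$. Replace $\bZ$ by $\bZ\diag(I_{j-1},P)$, and let $z_j$ be
its $j$th column.
\item Compute $\bQ^{*}Az_j=\left[\begin{smallmatrix}a'\\a''\end{smallmatrix}\right]$ and
$\bQ^{*}Bz_j=\left[\begin{smallmatrix}c'\\c''\end{smallmatrix}\right]$, where $a',c'\in\C^{j}$. Put $d=c''$ if
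$\nu=1$, and $d=a''$ otherwise. Compute a reflector $P'$ with $d=\beta_jP'e_1$, and replace $\bQ$ by
$\bQ\diag(I_j,P')$.
\item Append a zero row to $H$ and $K$, and then the columns
$\left[\begin{smallmatrix}a'\\ \beta_j\mu\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}c'\\ \beta_j\nu\end{smallmatrix}\right]$, respectively. The two subdiagonal entries are
kept in this factored form.
\end{enumerate}

The matrix \eqref{eq:blocks} is never formed. The step costs $\ell_j$ solves with $M_j$, which can share one
factorization, at most $\ell_j$ products with each of $A$ and $B$, and $O(\ell_jjn)$ further flops. Two sets
of reflectors are stored.

The ingredients have been used before. Refinement in working precision is a classical way to obtain
stability \cite{JanWoz77}, and Govaerts and Pryce \cite{GovPry90} applied it to bordered systems. Solving
with a projected residual is the basic move of the Jacobi--Davidson method \cite{SleVor96}. In line~4 the
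reflector is computed from one matrix and must serve for both. Choosing which matrix to use is the
device that makes the swap of two eigenvalues in a triangular pencil stable; see Van Dooren
\cite{VanD81}, and Camps, Mach, Vandebril, and Watkins \cite{CMVW20} for separate bounds on the two matrices.

\subsection*{Backward error analysis}

We scale $A$ and $B$ separately, and the poles accordingly, so that $\norm{A}\le1$ and $\norm{B}\le1$. With
both norms close to $1$, the bounds below are relative to each matrix. Let
$\kappa_j=\norm{M_j^{-1}}$. Since $\norm{M_j}\le2$, we have $\kappa_j\ge1/2$.

As is customary \cite[Chap.~19]{Hig02}, we identify each computed reflector with the exactly unitary
matrix that it represents. Thus $\bQ$ and $\bZ$ are exactly unitary. We assume that the following hold for
two numbers $\eps$ and $\tau$.
\begin{itemize}
\item[(i)] The reflector $P$ and scalar $\beta$ computed for a vector $d$ satisfy
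$\norm{d-\beta Pe_1}\le\eps\norm{d}$. The two products in line~4 have errors at most $\eps$.
\item[(ii)] If $\norm{H},\norm{K}\le2$, the output of line~1 represents an exact unit vector $t$ with
$\norm{t^{*}(\nu H-\mu K)}\le\eps$. The computed $r$ in line~2 differs from its exact value, for this $t$, by at
most $\eps(1+\norm{x})$.
\item[(iii)] The error in updating $x$ is at most $\eps$ times the norm of the updated vector.
\item[(iv)] Given $r$, the solver returns $y$ with $\norm{\bQ^{*}M\bZ y-r}\le\tau\norm{y}$.
\end{itemize}
The standard bounds for products, reflectors, and QR decompositions \cite[Chaps.~3 and 19]{Hig02} give
(i)--(iii), with $\eps$ equal to the unit roundoff times a polynomial of low degree in $m$ and $n$. If
systems with $M_j$ are solved with backward error $\tau_0$, then (iv) holds with $\tau=O(\tau_0+\eps)$.

\begin{theorem}\label{thm:stable}
Let $\theta_j=\kappa_j(4\tau+330\sqrt m\,\eps)$, and suppose that
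\begin{equation}\label{eq:hyp}
\theta_j\le1/3\quad\text{and}\quad\theta_j^{\,\ell_j}\le\eps,\qquad j=1,\ldots,m .
\end{equation}
Then after $m$ steps
\[
(A+\Delta A)Z=QH,\qquad(B+\Delta B)Z=QK,\qquad
\norm{\Delta A}_F,\ \norm{\Delta B}_F\le40\sqrt m\,\eps,
\]
and $q_1$ is a multiple of $b+\Delta b$, where $\norm{\Delta b}\le\eps\norm{b}$. Up to the first $j$ with
$\beta_j=0$, the columns of $Q$ and $Z$ span the exact rational Krylov spaces of the perturbed data, with
the poles $\xi_1,\ldots,\xi_m$.
\end{theorem}

In particular, two solves per pole suffice when $\kappa_j(4\tau+330\sqrt m\,\eps)\le\sqrt\eps$. For
$\tau=O(\eps)$ this allows $\kappa_j$ to be of order $(m\eps)^{-1/2}$. The accuracy of the solver affects
only the number of solves, and not the backward error.

Note that \eqref{eq:hyp} implies
\begin{equation}\label{eq:small}
\kappa_j\tau\le\frac1{12},\qquad\kappa_j\sqrt m\,\eps\le\frac1{990},\qquad\sqrt m\,\eps\le\frac1{495}.
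\end{equation}
The main task is to analyze line~2. Write
\[
\Pi\,\bQ^{*}M\bZ=\begin{bmatrix}T_1&T_2\end{bmatrix},
\]
where $T_1$ has $j-1$ columns. Then $\norm{T_2}\le2$, and the last $n-j$ rows of $T_2$ form $G$.

\begin{lemma}\label{lem:refine}
Assume \eqref{eq:hyp}, and suppose that $\norm{H},\norm{K}\le2$ and $\norm{T_1}\le81\sqrt m\,\eps$ at the start
of step $j$. Then line~2 produces $x\neq0$ with $\norm{Gx}\le34\eps\norm{x}$.
\end{lemma}

\begin{proof}
We drop the subscript $j$. Let $x_0=0,x_1,\ldots,x_\ell=x$ be the computed iterates, and put
\[
r_i=\begin{bmatrix}t\\0\end{bmatrix}-T_2x_i,\qquad s_i=\eps(1+\norm{x_i}),\qquad D_i=\norm{r_i}+s_i .
\]
By (ii) the computed residual $\hat r_i$ satisfies $\norm{\hat r_i-r_i}\le s_i$, so $\norm{\hat r_i}\le D_i$.
The solver returns $y=\left[\begin{smallmatrix}y'\\y''\end{smallmatrix}\right]$, and by (iii) and (iv)
\[
\bQ^{*}M\bZ y=\hat r_i+e,\quad\norm{e}\le\tau\norm{y},\qquad
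x_{i+1}=x_i+y''+e',\quad\norm{e'}\le\eps\norm{x_{i+1}} .
\]
The first relation gives $\norm{y}\le\kappa(D_i+\tau\norm{y})$, and so $\norm{y}\le2\kappa D_i$. The second gives
$\norm{x_i}\le(1+\eps)\norm{x_{i+1}}+\norm{y}$, and so
\begin{equation}\label{eq:s}
s_i\le(1+\eps)s_{i+1}+2\eps\kappa D_i .
\end{equation}
Multiplying the first relation by $\Pi$, we get $T_2y''=\Pi\hat r_i+\Pi e-T_1y'$. Since $\Pi r_i=r_i$,
\[
r_{i+1}=\Pi(r_i-\hat r_i)-\Pi e+T_1y'-T_2e' .
\]
Therefore $\norm{r_{i+1}}\le s_i+2\kappa(\tau+81\sqrt m\,\eps)D_i+2s_{i+1}$. Together with \eqref{eq:s} this yields
\begin{equation}\label{eq:D}
D_{i+1}\le5s_{i+1}+2\kappa(\tau+82\sqrt m\,\eps)D_i\le5s_{i+1}+\tfrac12\theta D_i .
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
D_i\le10s_i+\theta^{i}.
\end{equation}
This holds for $i=0$, because $D_0=1+s_0$. If it holds for some $i$, then \eqref{eq:s} gives
\[
D_i\le10(1+\eps)s_{i+1}+20\eps\kappa D_i+\theta^i .
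\]
Since $20\eps\kappa\le1/2$ by \eqref{eq:small}, we deduce that $D_i\le21s_{i+1}+2\theta^i$. Substituting this in
\eqref{eq:D} and using $\theta\le1/3$, we obtain \eqref{eq:claim} for $i+1$.

For $i=\ell$, inequalities \eqref{eq:claim} and \eqref{eq:hyp} give $\norm{r_\ell}\le10\eps+9\eps\norm{x}$. On the
other hand $\norm{r_\ell}\ge1-2\norm{x}$, so
\[
\norm{x}\ge\frac{1-10\eps}{2+9\eps}\ge\frac25 .
\]
Hence $\norm{r_\ell}\le34\eps\norm{x}$. The last $n-j$ entries of $r_\ell$ form the vector $-Gx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We show by induction that every column of $AZ-QH$ and of $BZ-QK$ has norm at most $40\eps$. Step $j$ does
not change the first $j$ columns of $\bQ$ or the first $j-1$ columns of $\bZ$, so we need only examine the
new column.

At the start of step $j$, both residual matrices have norm at most $40\sqrt m\,\eps$. Hence
$\norm{H},\norm{K}\le2$. Moreover
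\[
T_1=\Pi\begin{bmatrix}\nu H-\mu K\\0\end{bmatrix}+\Pi\,\bQ^{*}\bigl(\nu(AZ-QH)-\mu(BZ-QK)\bigr),
\]
so $\norm{T_1}\le\eps+80\sqrt m\,\eps\le81\sqrt m\,\eps$. Thus Lemma~\ref{lem:refine} applies.

Let $Q_\perp$ consist of the last $n-j$ columns of $\bQ$, before the update in line~4. In line~3 we have
$\norm{x-\alpha Pe_1}\le\eps\norm{x}$, and so $|\alpha|\ge(1-\eps)\norm{x}$. Since $\norm{G}\le2$,
\[
\norm{Q_\perp^{*}Mz_j}=\norm{GPe_1}\le\frac{34\eps+2\eps}{1-\eps}\le37\eps .
\]
Suppose first that $\nu=1$. Then $\norm{d}\le1+\eps$, and (i) gives
\[
\norm{Q_\perp^{*}Bz_j-\beta_jP'e_1}\le\eps+\eps(1+\eps)\le2.1\eps .
\]
Since $A=M+\mu B$ and $|\mu|\le1$, it follows that
\[
\norm{Q_\perp^{*}Az_j-\beta_j\mu P'e_1}\le39.1\eps .
\]
If $\nu\neq1$, then $\mu=1$ and $B=\nu A-M$, and the same argument applies with $A$ and $B$ interchanged.
Because $q_{j+1}=Q_\perp P'e_1$, these are bounds on the components of the two new residual columns in the
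range of $Q_\perp$. The complementary components are the errors in $a'$ and $c'$, which are at most $\eps$.
So each new column has norm at most $(1+39.1^2)^{1/2}\eps\le40\eps$, and the induction is complete.

Now take $\Delta A=(QH-AZ)Z^{*}$ and $\Delta B=(QK-BZ)Z^{*}$. The columns of $Z$ are orthonormal, so these
matrices have the stated properties. The claim about $b$ is (i) for the initial reflector. The
perturbed shifted matrices are nonsingular, because $80\sqrt m\,\eps\,\kappa_j<1$. The last statement of the
theorem follows from Proposition~\ref{prop:spaces}.
\end{proof}

For the standard problem the identity matrix need not be perturbed.

\begin{corollary}\label{cor:standard}
Let $B=I$, and assume \eqref{eq:hyp}. Up to the first $j$ with $\beta_j=0$, the columns of $Q$ span the
exact rational Krylov spaces of a matrix $A+\Delta$, with starting vector $b+\Delta b$ and the given poles,
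where $\norm{\Delta}_F\le90\sqrt m\,\eps$. If $A$ is real and symmetric and the computation is real, the
same holds for a real symmetric $\Delta$ with $\norm{\Delta}_F\le130\sqrt m\,\eps$.
\end{corollary}

\begin{proof}
Let $\hat A=(A+\Delta A)(I+\Delta B)^{-1}$. Then $\hat A-A=(\Delta A-A\,\Delta B)(I+\Delta B)^{-1}$, which has
Frobenius norm at most $90\sqrt m\,\eps$ by \eqref{eq:small}. The matrix $QK=(I+\Delta B)Z$ has full rank, and
$\hat AQK=QH$. If $QK=Z'R$ is a thin QR decomposition, then
\[
\hat AZ'=Q(HR^{-1}),\qquad Z'=Q(KR^{-1}).
\]
This has the form \eqref{eq:decomp} for the pair $(\hat A,I)$, so Proposition~\ref{prop:spaces} applies.

In the symmetric case, complete $Z'$ to an orthogonal matrix $O$. Let $\Delta$ be the symmetric matrix for
which $O^{T}\Delta O$ and $O^{T}(\hat A-A)O$ agree on and below the diagonal. Then
$\norm{\Delta}_F\le\sqrt2\,\norm{\hat A-A}_F$, and $(A+\Delta)Z'=\hat AZ'+Z'U$ with $U$ strictly upper triangular.
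This replaces $HR^{-1}$ by $HR^{-1}+KR^{-1}U$, which is upper Hessenberg and has the same subdiagonal. In both
cases the shifted matrices remain nonsingular by \eqref{eq:small}.
\end{proof}

\begin{remark}
It is not necessary to know $\kappa_j$. The proofs show that the new column has error $O(\eps)$ as soon as
the computed residual in line~2 is $O(\eps(1+\norm{x}))$, so one can stop at that point. Some restriction
on $\kappa_j$ is inherent in (iv), however. If $\kappa_j\tau>1$, the solver may answer every right-hand side with
a large multiple of one and the same singular vector.
\end{remark}

\section{Conclusions}

Our study of the rational Arnoldi method has two main results. 1) With one solve per pole, no
continuation rule is backward stable, and two standard rules are exponentially unstable on well-conditioned
positive definite matrices. 2) Refining each new direction against the deflated system gives a backward
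stable method for pencils with arbitrary poles, provided that the shifted matrices are numerically
nonsingular. Two solves per pole are enough unless those matrices are severely ill conditioned.

We have not determined whether some rule with one solve per pole is stable for all positive definite
matrices and all negative poles, nor how far extra products with $A$ can substitute for the second
solve.

\end{document}
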